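\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spe}{sp}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ol}{\overline}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{On Uematsu's vanishing theorem for diagonal cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
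\maketitle

\begin{abstract}
We give a short proof of Uematsu's theorem that every Brauer class on the
generic diagonal cubic surface $x^3+by^3+cz^3+dt^3=0$ is constant.

After adjoining the roots of unity and a cube root of $b$, the Brauer group is
generated modulo constants by one symbol. This symbol differs from its
conjugate by $\{d,c\}_3$, and a residue shows that adding a constant cannot
remove the difference. We also recover Uematsu's results on the existence and
non-existence of uniform generators.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $k$ be a field of characteristic zero, and let $\zeta\in\ol k$ be a root of
unity of order three. This note is about the Brauer groups of the smooth
projective surfaces
\begin{equation}\label{eq:V}
 V\colon\quad x^3+by^3+cz^3+dt^3=0 .
\end{equation}
To compute with such a group, for instance in the Brauer--Manin obstruction,
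one needs explicit generators. Ideally these are \emph{uniform}, that is, given
by one formula into which the coefficients can be substituted.

Suppose that $\zeta\in k$. Manin \cite[\S45]{Man} found such formulas when
$b=c=1$. Colliot-Th\'el\`ene, Kanevsky and Sansuc \cite[Proposition 1]{CKS}
computed $H^1(k,\Pic(\ol V))$, which contains $\Br(V)/\Br(k)$, for all
coefficients; in general it is $\Z/3\Z$. Uematsu \cite{Uem} then proved the
three statements below, all of which we reprove. The first gives a uniform
generator when $b=1$; see also Colliot-Th\'el\`ene and Wittenberg
\cite[Proposition 2.1]{CW}.

\begin{thm}[{\cite[Theorem 1.1]{Uem}}]\label{thm:gen}
Suppose that $\zeta\in k$, and let $c,d\in k^*$ be such that none of $c$, $d$,
$cd$, $d/c$ is a cube. For the surface $V\colon x^3+y^3+cz^3+dt^3=0$ over $k$,
the symbol
\[
 \left\{\frac dc,\frac{x+\zeta y}{x+y}\right\}_3
\]
belongs to $\Br(V)$ and generates $\Br(V)/\Br(k)$, which has order $3$.
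\end{thm}

The second is the main theorem. We do not need $\zeta\in k$ for it.

\begin{thm}[{\cite[Theorem 1.2]{Uem}}]\label{thm:main}
Let $F=k(b,c,d)$ be the rational function field in three variables, and let $V$
be the surface \eqref{eq:V} over $F$. Then
\[
 \Br(V)/\Br(F)=0 .
\]
\end{thm}

It rules out a uniform generator for the whole family. For $P\in\G_m^3(k)$,
write $V_P$ for the surface \eqref{eq:V} over $k$ with coefficients $P$, and
$\spe(\alpha;P)\in\Br(V_P)$ for the specialization of $\alpha\in\Br(V)$ (see
\S\ref{sec:brauer}). Let $\cP_k$ be the set of $P$ with
$\Br(V_P)/\Br(k)\cong\Z/3\Z$.

\begin{cor}[{\cite[Corollary 1.3]{Uem}}]\label{cor:main}
Let $V$ be as in Theorem \ref{thm:main}, and suppose that $\zeta\in k$ and
$\dim_{\F_3}k^*/(k^*)^3\ge2$. Then one cannot find $\alpha\in\Br(V)$ and a
dense open $W\subset\G_{m,k}^3$ such that $\spe(\alpha;P)$ is defined and
generates $\Br(V_P)/\Br(k)$ for every $P\in W(k)\cap\cP_k$.
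\end{cor}

We know of three earlier proofs of Theorem \ref{thm:main}. Uematsu shows that
the differential $H^1(F,\Pic(\ol V))\to H^3(F,\ol F^*)$ is nonzero, by
tabulating a $3$-cocycle and taking two successive residues. Santens \cite{San}
followed these ideas for quartic surfaces. Gvirtz-Chen and Skorobogatov
\cite{GS} treat every degree, using the topology of the Fermat surface and a
cup product formula for the differential. The simplest proof so far is that of
Colliot-Th\'el\`ene and Skorobogatov \cite[\S4]{CSk23}, which develops a
suggestion of Florence and also covers every degree. It compares the
Bloch--Ogus complexes of the universal family and of its base up to codimension
two. Its inputs are Rost's functoriality and homotopy invariance theorems for
these complexes, the weak Lefschetz theorem for the smooth fibres, and a
separate theorem on the generic diagonal curve for the singular fibres.

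Our proof is specific to cubics, and needs much less: it involves neither
$H^3$ nor the total space and degenerate fibres of the family. Put
$L=\ol k(\sqrt[3]b,c,d)$, and let $\sigma$ be the automorphism
$\sqrt[3]b\mapsto\zeta\sqrt[3]b$. Over $L$ we can write down the symbol $e$ of
Theorem \ref{thm:gen}, and one use of the Steinberg relation gives
\[
 \sigma e-e=\{d,c\}_3 .
\]
The right-hand side is not of the form $\beta-\sigma\beta$ with
$\beta\in\Br(L)$. This shows at once that $e$ is nonconstant and that no class
in $\pm e+\Br(L)$ comes from $\Br(V)$. The only other ingredient is a short
argument with the $27$ lines, which we give in full.

The symbol $e$ is taken from \cite{Man,CW,Uem}. A computation like ours appears
in \cite[(2.2)]{CW} for the quadratic conjugation $\zeta\mapsto\zeta^2$; there
the difference is zero and the symbol does descend. The idea of detecting the
obstruction by two residues is Uematsu's, and we apply it one cohomological
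degree lower.

Standard facts are collected in \S\ref{sec:brauer}, and the lines are studied
in \S\ref{sec:cubic}. Theorem \ref{thm:gen} is proved in \S\ref{sec:11cd}, and
Theorem \ref{thm:main} and its corollary in \S\ref{sec:1bcd}. The proof of
Theorem \ref{thm:main} does not use \S\ref{sec:11cd}.

\begin{notation}
Fields have characteristic zero, and $\Gamma_K=\Gal(\ol K/K)$. For a variety
$V$ over $K$ we put $\ol V=V_{\ol K}$, and $\Br(V)/\Br(K)$ is the cokernel of
$\Br(K)\to\Br(V)$. If $\zeta\in K$ and $f,g\in K^*$, then $\{f,g\}_3\in\Br(K)$
is the norm residue symbol attached to $\zeta$.
\end{notation}

\section{Preliminaries on Brauer groups}\label{sec:brauer}

We use the following four classical facts. In (B1) and (B3), $V$ is a smooth
cubic surface over a field $K$.

\begin{itemize}
\item[(B1)] The group $\Br(V)$ embeds in $\Br(K(V))$. Since $\ol V$ is
rational, $\Br(\ol V)=0$, and so there is an injection
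$\Br(V)/\Br(K)\hookrightarrow H^1(K,\Pic(\ol V))$, compatible with algebraic
extensions of $K$ \cite[\S\S3.5, 4.3]{CSk21}.

\item[(B2)] The symbol is bimultiplicative, is killed by $3$, and commutes with
field automorphisms fixing $\zeta$. One has $\{f,1-f\}_3=0$ and
$\{f,f\}_3=\{f,-f\}_3=0$. Moreover $\{f,g\}_3=0$ if and only if $g$ is a norm
from the extension generated by $\sqrt[3]f$ \cite[XIV, \S2]{Ser}.

\item[(B3)] Let $\zeta\in K$, $a\in K^*$ and $f\in K(V)^*$. If $\dv(f)$ is the
norm of a divisor on $V_{K(\sqrt[3]a)}$, then $\{a,f\}_3\in\Br(V)$
\cite[Exemple 2.7.8(c)]{CSa}.

\item[(B4)] A discrete valuation on a field $L$ with residue field $E$ gives a
residue map $\partial\colon\Br(L)\to H^1(E,\Q/\Z)$, which commutes with
automorphisms preserving the valuation. If $\zeta\in L$, $\pi$ is a uniformizer
and $u$ is a unit with image $\ol u\in E$, then $\partial\{\pi,u\}_3$ is, up to
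sign, the cubic Kummer character of $\ol u$ \cite[\S1.4]{CSk21}.
\end{itemize}

For Corollary \ref{cor:main} we recall the definition of specialization from
\cite[\S2]{Uem}. Let $\cV\to\G_{m,k}^3$ be the smooth family \eqref{eq:V}, with
generic fibre $V$. A class $\alpha\in\Br(V)$ extends to $\cV_S$ for some dense
open $S\subset\G_{m,k}^3$. For $P\in S(k)$, the restriction of this extension
to $V_P$ is $\spe(\alpha;P)$. As $\cV_S$ is regular and integral, the extension
is unique, so the choice of $S$ does not matter.

\section{Preliminaries on diagonal cubic surfaces}\label{sec:cubic}

Let $V$ be the surface \eqref{eq:V} over a field $K$, with $b,c,d\in K^*$.
Choose cube roots in $\ol K$ and put
\[
 X=x,\qquad Y=\sqrt[3]b\,y,\qquad Z=\sqrt[3]c\,z,\qquad T=\sqrt[3]d\,t .
\]
The $27$ lines on $\ol V$ form three families, indexed by $i,j\in\Z/3\Z$:
\begin{align*}
 A_{ij}&\colon\ X+\zeta^iY=Z+\zeta^jT=0,\\
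 B_{ij}&\colon\ X+\zeta^iZ=Y+\zeta^jT=0,\\
 C_{ij}&\colon\ Y+\zeta^iZ=X+\zeta^jT=0.
\end{align*}
As on any smooth cubic surface, they generate $\Lambda=\Pic(\ol V)$, which is a
unimodular lattice under the intersection form \cite[V, \S4]{Har}. Let $H$ be
the class of a plane section, and put $\deg D=D\cdot H$. In $\Lambda$ we have,
for every $i$,
\begin{equation}\label{eq:planes}
 H=\sum_jA_{ij}=\sum_jB_{ij}=\sum_jC_{ij}=A_{i,0}+B_{0,-i}+C_{-i,0}.
\end{equation}
Indeed, each of the first three sums is cut out by the first equation of its
lines, and the last by $X+\zeta^iY+Z+T=0$.

Consider the following condition on $K$:
\begin{itemize}
\item[$(*)$] $c$ and $d$ are independent modulo cubes in
$K(\zeta,\sqrt[3]b)^*$.
\end{itemize}
For $\zeta\in K$, part (1) of the next proposition is contained in
\cite[Proposition 1]{CKS}. We prove both parts directly, by the familiar device
of identifying $\Lambda$ with its dual.

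\begin{prop}\label{prop:lines}
Suppose that $K$ satisfies $(*)$.

{\rm(1)} The group $\Br(V)/\Br(K)$ has order $1$ or $3$.

{\rm(2)} If $L$ is an algebraic extension of $K$ which also satisfies $(*)$,
then the map $\Br(V)/\Br(K)\to\Br(V_L)/\Br(L)$ is injective.
\end{prop}

\begin{proof}
By $(*)$, there are elements of $\Gamma_K$ which fix $\zeta$, $X$, $Y$ and
multiply $Z$ and $T$ by any two prescribed powers of $\zeta$. Hence all the
$B_{ij}$ are conjugate, all the $C_{ij}$ are conjugate, and $A_{ij}$ is
conjugate to $A_{i,0}$.

Let $M$ be $\Q$ or $\Q/\Z$, and let $\varphi\colon\Lambda\to M$ be a
$\Gamma_K$-invariant homomorphism. After subtracting $\varphi(B_{00})\deg$, it
vanishes on all the $B_{ij}$. Let $m$ be its value on the $C_{ij}$. Then
\eqref{eq:planes} gives in turn
\[
 \varphi(H)=0,\qquad 3m=0,\qquad \varphi(A_{ij})=-m .
\]
So $m$ determines $\varphi$, and $\Hom(\Lambda,M)^{\Gamma_K}/M\deg$ embeds in
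the $3$-torsion of $M$. In particular $\Hom(\Lambda,\Q)^{\Gamma_K}=\Q\deg$.

By unimodularity there is an exact sequence of $\Gamma_K$-modules
\[
 0\to\Lambda\to\Hom(\Lambda,\Q)\to\Hom(\Lambda,\Q/\Z)\to0 .
\]
Its middle term is uniquely divisible, so
\begin{equation}\label{eq:H1}
 H^1(K,\Lambda)=\Hom(\Lambda,\Q/\Z)^{\Gamma_K}\big/(\Q/\Z)\deg ,
\end{equation}
and we have seen that this group embeds in $\Z/3\Z$. In the situation of (2),
formula \eqref{eq:H1} holds for $L$ too. The restriction
$H^1(K,\Lambda)\to H^1(L,\Lambda)$ is then induced by the inclusion of the
$\Gamma_K$-invariants in the $\Gamma_L$-invariants, so it is injective. Both
claims now follow from (B1).
\end{proof}

\begin{lem}\label{lem:symbol}
Suppose that $K$ satisfies $(*)$ and contains $\zeta$ and $\sqrt[3]b$. Put
$f=(X+\zeta Y)/(X+Y)$. Then $e=\{d/c,f\}_3$ belongs to $\Br(V)$.
\end{lem}

\begin{proof}
The lines $A_{ij}$ are defined over $K(\sqrt[3]{d/c})$, whose Galois group over
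$K$ permutes the indices $j$ cyclically. Thus
$\dv(f)=\sum_j(A_{1j}-A_{0j})$ is the norm of $A_{11}-A_{00}$, and (B3)
applies.
\end{proof}

\section{The case $x^3+y^3+cz^3+dt^3=0$}\label{sec:11cd}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Take $\sqrt[3]b=1$. The hypothesis says that $k$ satisfies $(*)$. In view of
Proposition \ref{prop:lines}(1) and Lemma \ref{lem:symbol}, it is enough to
show that $e=\{d/c,f\}_3$ is nonconstant. As in \cite{CW}, we check this over
$K=k(\sqrt[3]c)$, where $e$ is one of Manin's symbols. We give a direct
argument in place of Manin's theorem.

Let $K'=K(\sqrt[3]d)$, let $\tau$ generate $\Gal(K'/K)\cong\Z/3\Z$, and let $N$
denote the norm. Suppose that $e$ is constant. Then it equals its value at
$Q=(1:-\zeta:0:0)$, where $f$ is a unit. By (B2), $f/f(Q)=N(g)$ for some
$g\in K'(V)^*$. Hence the divisor $A_{11}-A_{00}-\dv(g)$ has norm zero. Its
coefficients therefore sum to zero along each $\tau$-orbit of prime divisors,
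so it equals $\tau D-D$ for some divisor $D$ on $V_{K'}$.

In each family of lines, $\tau$ fixes $i$ and permutes the indices $j$
cyclically. By \eqref{eq:planes} the norm of every line has class $H$, and so
$D+\tau D+\tau^2D=(\deg D)H$ in $\Lambda$. Intersecting with $D$ gives
$D^2+2D\cdot\tau D=(\deg D)^2$. Since $A_{11}$ and $A_{00}$ are disjoint,
\[
 -2=(A_{11}-A_{00})^2=(\tau D-D)^2=2D^2-2D\cdot\tau D=3D^2-(\deg D)^2 .
\]
This is impossible, because $2$ is not a square modulo $3$.
\end{proof}

\section{The case $x^3+by^3+cz^3+dt^3=0$}\label{sec:1bcd}

Now $b,c,d$ are indeterminates and $V$ is the surface \eqref{eq:V} over
$F=k(b,c,d)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $s=\sqrt[3]b$ and $L=\ol k(s,c,d)$. Both $F$ and $L$ satisfy $(*)$. Since
$V$ has the $L$-point $(-s:1:0:0)$, we have inclusions
\[
 \Br(L)\subset\Br(V_L)\subset\Br(L(V)).
\]
Let $\sigma$ be the automorphism of $L$ over $\ol k(c,d)$ with
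$\sigma s=\zeta s$. It fixes $F$, so it extends to an automorphism of $L(V)$
over $F(V)$. It acts on the three groups above and fixes every class coming
from $\Br(V)$.

\medskip
\textbf{Step 1.} We conjugate the symbol. Put $u_i=x+\zeta^isy$, so that
$\sigma u_i=u_{i+1}$. By Lemma \ref{lem:symbol},
\[
 e=\{d/c,\ u_1/u_0\}_3\in\Br(V_L).
\]
With $w=(d/c)(-t/z)^3$, the equation of $V$ reads $u_0u_1u_2=c(1-w)(-z)^3$.
Modulo cubes in $L(V)^*$ we thus have $u_0u_2/u_1^2\equiv c(1-w)$ and
$d/c\equiv w$. By (B2),
\begin{equation}\label{eq:key}
 \sigma e-e=\left\{\frac dc,\frac{u_0u_2}{u_1^2}\right\}_3
 =\left\{\frac dc,c\right\}_3+\{w,1-w\}_3=\{d,c\}_3 .
\end{equation}

\medskip
\textbf{Step 2.} We claim that, for $n\in\Z$ and $\beta\in\Br(L)$,
\begin{equation}\label{eq:claim}
 \text{if $ne+\beta$ is fixed by $\sigma$, then $3\mid n$.}
\end{equation}
Let $E=\ol k(s,c)$ be the residue field of $L$ at $d=0$. Identify $\Q/\Z$ with
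the group of roots of unity in $\ol k$, and let $\rho$ be the composite
\[
 \Br(L)\xrightarrow{\ \partial\ }H^1(E,\Q/\Z)\cong E^*\otimes\Q/\Z
 \xrightarrow{\ \ord_c\otimes1\ }\Q/\Z ,
\]
where the isomorphism is given by Kummer theory. The automorphism $\sigma$
preserves the valuations $\ord_d$ and $\ord_c$ and fixes all roots of unity.
So (B4) gives
\[
 \rho\circ\sigma=\rho,\qquad \rho(\{d,c\}_3)=\pm\tfrac13 .
\]
If $ne+\beta$ is fixed by $\sigma$, then $n\{d,c\}_3=\beta-\sigma\beta$ in
$\Br(L)$ by \eqref{eq:key}. Applying $\rho$ gives $n/3=0$ in $\Q/\Z$, which
proves \eqref{eq:claim}.

\medskip
\textbf{Step 3.} The class $e$ is not in $\Br(L)$, since otherwise $n=1$ and
$\beta=-e$ would violate \eqref{eq:claim}. By Proposition \ref{prop:lines}(1),
it generates $\Br(V_L)/\Br(L)$.

Now let $\alpha\in\Br(V)$, and write its image in $\Br(V_L)$ as $ne+\beta$ with
$\beta\in\Br(L)$. This image is fixed by $\sigma$, so $3\mid n$ by
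\eqref{eq:claim}, and the image lies in $\Br(L)$. By Proposition
\ref{prop:lines}(2), $\alpha$ comes from $\Br(F)$.
\end{proof}

\begin{rem}
The transcendence of $b$ served only to provide an automorphism $\sigma$ which
moves $s$ and fixes all roots of unity. Let $K$ be any field of characteristic
zero, $K_\infty$ its maximal cyclotomic extension, and $b\in K^*$ a non-cube in
$K_\infty$. With $L=K_\infty(s,c,d)$, the same proof gives $\Br(V)/\Br(F)=0$
for $F=K(c,d)$. An example is $x^3+2y^3+cz^3+dt^3=0$ over $\Q(c,d)$. This
agrees with \cite{GS}, where the obstruction is expressed through the cup
product of the three coefficients.
\end{rem}

The corollary follows as in \cite[\S5]{Uem}.

\begin{proof}[Proof of Corollary \ref{cor:main}]
Choose $v_1,v_2\in k^*$ independent modulo cubes. By Theorem \ref{thm:gen},
$\cP_k$ contains all points $(p^3,v_1q^3,v_2r^3)$ with $p,q,r\in k^*$. These
form a product of three infinite subsets of $k$, on which no nonzero polynomial
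vanishes identically. Hence $\cP_k$ is Zariski dense in $\G_{m,k}^3$.

Let $\alpha\in\Br(V)$, and let $W$ be a dense open subset of $\G_{m,k}^3$. By
Theorem \ref{thm:main}, $\alpha$ comes from a class in $\Br(F)$, which extends
to some $\beta\in\Br(S)$ with $S\subset W$ dense and open. Pick
$P\in S(k)\cap\cP_k$. Then $\spe(\alpha;P)$ is the image of
$\beta(P)\in\Br(k)$, so it does not generate
$\Br(V_P)/\Br(k)\cong\Z/3\Z$.
\end{proof}

\end{document}
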